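\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{A Hilbert--Mumford criterion for spaces of complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem of semistability for non-reductive groups}

Let $G=H\rtimes G_{red}$ be a complex linear algebraic group with unipotent radical $H$, acting linearly on a vector space $W$, and let $\chi$ be a character of $G$. There are two ways of declaring a point $x$ semistable. Following Mumford, one can ask for a semi-invariant of weight $\chi^k$, $k>0$, which does not vanish at $x$. Following Dr\'ezet \cite{Dr}, one can ask that the whole orbit $Hx$ be $G_{red}$-semistable. The first condition produces quotients, while the second is numerical. The first implies the second, and the problem is to find a converse.

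For spaces of morphisms and of complexes, quotients are constructed in \cite{Dr} and \cite{DT} by passing to a reductive group. This requires hypotheses on the sheaves and inequalities on the polarization. The general theorems of B\'erczi--Doran--Hawes--Kirwan \cite{BDHK} and Hamilton--Hoskins--Jackson \cite{HHJ} require a grading and conditions on unipotent stabilizers. For morphisms between projective modules, semi-invariants are described by determinants when the algebra has no relations \cite{IOTW}. For general algebras, Garcia \cite{Ga} compared the invariant-theoretic conditions with a numerical one, and showed that the numerical one is strictly weaker.

We prove a converse for all spaces of complexes and all polarizations. On the numerical side, the inequalities must be imposed on the self-extensions of $x$. On the other side, one considers all the multiples of $x$, and allows an error which stays bounded as $k$ grows.

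\subsection{Spaces of complexes}

Let $X$ be a complex projective variety. Let $I$ be the disjoint union of finite totally ordered sets $I_0,\dots,I_p$. Let $\E_a$, $a\in I$, be simple coherent sheaves on $X$, with $\Hom(\E_a,\E_b)=0$ whenever $a>b$ lie in the same $I_i$. We make no other assumption. A \emph{chain} $x$ is a sequence of morphisms
$$x_0\longrightarrow x_1\longrightarrow\cdots\longrightarrow x_p,\qquad x_i=\bigoplus_{a\in I_i}\E_a\otimes M_a,$$
where the $M_a=M_a(x)$ are finite-dimensional vector spaces. Its \emph{type} is $d=(\dim M_a)$. We put $|x|=\sum d_a$, and write $x^m$ for the direct sum of $m$ copies of $x$. The chains of type $d$ form a vector space $W_d$, on which $G_d=\prod\Aut(x_i)$ acts. The complexes form a closed invariant subvariety. The reductive part of $G_d$ is $\prod GL(M_a)$, and the homotheties $\C^*\subset G_d$ act trivially.

For $\theta\in\mathbb R^I$ put $\theta(x)=\theta(d)=\sum\theta_ad_a$. We call $\theta$ a \emph{polarization} for the type $d\ne0$ if $\theta(d)=0$. An integral $\theta$ defines the character $\chi_\theta(g)=\prod\det(g_a)^{-\theta_a}$. If $V$ is a finite-dimensional $G_d$-module, a \emph{covariant of weight $\theta$} is a polynomial map $\phi:W_d\to V$ such that
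$$\phi(gx)=\chi_\theta(g)\,g\phi(x).$$
For $V=\C$ it is a \emph{semi-invariant}.

Subchains, quotients and exact sequences of chains are always required to be split in each degree. A chain $x$ with $\theta(x)=0$ is \emph{semistable} if $\theta(y)\le0$ for every subchain $y$. By King's theorem \cite{Ki} and \S2.1, this is Dr\'ezet's condition.

\subsection{Strong semistability}

\begin{definition}
A \emph{self-extension} of $x$ is a chain with a finite filtration whose successive quotients are isomorphic to $x$. We say that $x$ is \emph{strongly semistable} if all its self-extensions are semistable. The polarizations for which this holds form a closed convex cone $K(x)$ in the hyperplane $\theta(x)=0$.
\end{definition}

When $G_d$ is reductive, extensions of semistable chains are semistable, so this is King's condition again.

\begin{definition}
A \emph{defect function} for $\theta$ is a function $\delta$ from isomorphism classes of chains to $\mathbb R_{\ge0}$, additive on direct sums, such that for every exact sequence $0\to y'\to y\to y''\to0$
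\begin{equation}\label{defect}
\max\bigl(\delta(y'),\ \theta(y')+\delta(y'')\bigr)\ \le\ \delta(y)\ \le\ \delta(y')+\delta(y'').
\end{equation}
\end{definition}

\begin{theorem}\label{main}
Let $x$ be a chain of type $d$ and $\theta$ an integral polarization. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The chain $x$ is strongly semistable.
\item[(ii)] For every $m\ge1$, $x^m$ lies in the Zariski interior of the set of semistable points of $W_{md}$.
\item[(iii)] Some defect function for $\theta$ vanishes on $x$.
\item[(iv)] For every $m\ge1$ there is a $G_{md}$-module $V$ such that, for all $k\ge1$, some covariant $W_{md}\to V$ of weight $k\theta$ does not vanish at $x^m$.
\item[(v)] For every $m\ge1$ there is a constant $c$ such that, for all $k\ge1$, some semi-invariant on $W_{md}$ has weight within distance $c$ of $k\theta$ and multiplicity at most $c$ at $x^m$.
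\end{enumerate}
Moreover $V$ and $c$ can be chosen to depend only on $md$, and not on $x$ or $\theta$.
\end{theorem}

Thus, if the semi-invariants of weight close to $k\theta$ are forced to vanish to growing order at $x$, the reason is always a destabilizing subchain in a self-extension of $x$.

\subsection{Moduli varieties}

The error terms disappear at points where a quotient exists locally. A point of $W_d$ is \emph{prestable} if it has an invariant open neighbourhood which is a principal $G_d/\C^*$-bundle over a variety. This does not involve the polarization. If the general chain of type $d$ is simple, the prestable points form a dense open set, by Rosenlicht's theorem.

\begin{definition}
A point $x$ is \emph{Mumford-stable} for an integral $\theta$ if there is a semi-invariant $s$ of weight $k\theta$, $k\ge1$, such that $s(x)\ne0$ and $\{s\neq0\}$ is a principal $G_d/\C^*$-bundle over an affine variety.
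\end{definition}

These affine varieties glue inside the $\Proj$ of the algebra of semi-invariants. So the Mumford-stable points have a quasi-projective geometric quotient (cf.\ \cite{DK}). They are of course prestable.

\begin{theorem}\label{quot}
Let $\theta$ be an integral polarization for the type $d$.

1 - If $x$ is prestable and $\theta$ is interior to $K(x)$, then $x$ is Mumford-stable.

2 - Let $\W\subset W_d$ be a closed invariant subvariety, for instance the variety of complexes. Suppose that every point of its semistable set $\W^{ss}$ satisfies the hypotheses of 1. Then $\W^{ss}$ is open in $\W$ and has a projective geometric quotient. The algebra of semi-invariants on $\W$ of weights $k\theta$, $k\ge0$, is finitely generated, and its $\Proj$ is this quotient.
\end{theorem}

Here the interior is taken in the hyperplane $\theta(d)=0$.

\subsection{Defect functions and positivity}

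No reduction to a reductive group is used, and the semi-invariants are not constructed as determinants. In \S3 we obtain a defect function by averaging. It behaves like the dimension of the kernel of a square matrix depending on the chain, although no such matrix is given. Defect functions are the analogues for chains of Sylvester rank functions (\cite{Sc}, \cite{CL}).

In \S4 we use $\delta$ to define the order of vanishing of the missing determinant along any divisor, and we show that these orders satisfy the inequalities which a true section would impose. The orthogonality theorem of \cite{BDPP} and the Hodge index theorem then yield true sections (Theorem \ref{family}). The argument on curves is in the spirit of the positivity lemma of Bayer and Macr\`i \cite{BM}, and the last step is modelled on the domination principle of pluripotential theory \cite{BEGZ}. Theorems \ref{main} and \ref{quot} are deduced in \S5.

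\subsection{Limits of the criterion}

The examples of \S6 show that the form of Theorem \ref{main} is forced. Self-extensions cannot be replaced by direct sums in (i), and the semistable set need not be open, even on $\mathbb P_1$. One cannot take $V=\C$ in (iv). The equivalence concerns all the multiples of $x$ at once: for a single type $d$ we prove only that strong semistability is sufficient. We give no effective bound on the length of the self-extensions to be tested.

\section{Chains and families}

\subsection{Diagonal parts}

Fix $i$, and consider a morphism
$$u:\bigoplus_{a\in I_i}\E_a\otimes M_a\longrightarrow\bigoplus_{a\in I_i}\E_a\otimes M'_a,$$
where the vector spaces may have infinite dimension. It is triangular. Its \emph{diagonal part} $\bar u$ consists of linear maps $\bar u_a:M_a\to M'_a$. Diagonal parts are compatible with composition, and $u$ is invertible if and only if $\bar u$ is.

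Suppose the $\bar u_a$ injective, and choose complements $M''_a$ to their images. Then $u$ and the inclusion of $\bigoplus\E_a\otimes M''_a$ together form an isomorphism. Hence $u=h\bar u$, where $h$ is an automorphism with trivial diagonal part. Dually, if the $\bar u_a$ are surjective, then $u$ is split surjective, with kernel isomorphic to $\bigoplus\E_a\otimes\ker\bar u_a$.

So a morphism of chains defines a subchain (resp.\ a quotient) exactly when its diagonal part is injective (resp.\ surjective). Up to the unipotent radical of $G_d$, every subchain is given by subspaces of the $M_a$.

\subsection{Families}

A \emph{family} $\F$ of type $d$ over a scheme $T$ is a principal $G_d$-bundle on $T$ with a section of the associated bundle with fibre $W_d$. On an affine open set such a principal bundle reduces to $\prod GL(M_a)$. It is therefore trivial near any finite subset of an affine open set. We view $\F$ as a sequence of morphisms of sheaves on $X\times T$, which can be twisted by line bundles on $T$. The representations $M_a$ give vector bundles $\M_a$ on $T$. For integral $\theta$, the \emph{determinant bundle} is
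$$L_\theta=\bigotimes_a(\det\M_a)^{-\theta_a}.$$
We write $H^0(T,\F)$ for the direct image of $\F$ on $X$.

\begin{lemma}\label{sections}
Suppose that $T$ is finite, or projective of dimension $1$ with $H^1(T,\M_a)=0$ for all $a$. Then $H^0(T,\F)$ is a chain, with $M_a=H^0(T,\M_a)$. Restriction to a finite subscheme, and multiplication by a section of a line bundle, induce morphisms between such chains whose diagonal parts are the corresponding maps on sections.
\end{lemma}

\begin{proof}
On a finite scheme the bundle is trivial. In the other case, cover $T$ by two affine open sets on which it is trivial. The \v Cech differential has surjective diagonal part, and \S2.1 applies to its kernel.
\end{proof}

For a finite scheme $\xi$ mapping to $T$, put $\F_\xi=H^0(\xi,\F)$. Twisting $\F$ does not change its isomorphism class. If $t$ is a point of a smooth curve, there are exact sequences
\begin{equation}\label{jets}
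0\longrightarrow\F_{rt}\longrightarrow\F_{(r+r')t}\longrightarrow\F_{r't}\longrightarrow0,
\end{equation}
and likewise for the truncations of any jet $\Spec\C[\tau]/\tau^{r+r'}\to T$. In particular $\F_{rt}$ is a self-extension of the fibre $\F_t$.

\begin{lemma}\label{extend}
A family over a smooth irreducible quasi-projective variety $Y^0$ extends to some smooth projective compactification $Y$.
\end{lemma}

\begin{proof}
By flattening and resolution, choose $Y$ so that the $\M_a$ extend to vector bundles and $\partial=Y\setminus Y^0$ is a divisor. We extend the principal bundle in each degree by descending induction on $a\in I_i$. Put $\E'=\bigoplus_{b>a}\E_b\otimes M_b$. Then
$$\Aut(\E_a\otimes M_a\oplus\E')=\bigl(GL(M_a)\times\Aut\E'\bigr)\ltimes\bigl(M_a^*\otimes\Hom(\E_a,\E')\bigr).$$
Suppose that the $\Aut\E'$-bundle has been extended, and let $\mathcal N$ be the associated bundle with fibre $\Hom(\E_a,\E')$. It remains to extend a class in
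$$H^1(Y^0,\M_a^*\otimes\mathcal N)=\varinjlim_kH^1\bigl(Y,\M_a^*\otimes\mathcal N(k\partial)\bigr).$$
This becomes possible after replacing $\M_a$ by $\M_a(-k\partial)$, $k\gg0$. Finally the morphisms extend once the term of degree $i$ is twisted by $\OO(ik\partial)$, $k\gg0$.
\end{proof}

\section{Defect functions}

In this section $\theta\in\mathbb R^I$ is fixed, and chains of all types are allowed.

\subsection{Construction}

Let $\Sigma_d(e)\subset W_d$ be the set of chains with a subchain of type $e$. It is the image of the product of $G_d$ with a space of block triangular chains. For $y$ of type $d$ put
$$\mu(y)=\max\bigl\{\theta(e)\ :\ y\in\overline{\Sigma_d(e)}\bigr\}\ \ge0.$$
Condition (ii) of Theorem \ref{main} says that $\mu(x^m)=0$ for all $m$.

\begin{lemma}\label{mu}
1 - For an exact sequence $0\to y'\to y\to y''\to0$ we have
$$\max\bigl(\mu(y'),\ \theta(y')+\mu(y'')\bigr)\le\mu(y)\le\mu(y'\oplus y'').$$

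2 - There is a constant $c$ such that $\mu(y\oplus z)\le\mu(y)+c|z|$ for all $y,z$.
\end{lemma}

\begin{proof}
1 - Write $y$ in block triangular form. The lower bounds follow by varying one diagonal block and keeping the other blocks fixed. The upper bound holds because $y'\oplus y''$ lies in the closure of the orbit of $y$.

2 - Let $d,d'$ be the types of $y,z$, and let $\pi:W_{d+d'}\to W_d$ be the projection onto the first diagonal block. Let $u$ be a subchain of some $w\in W_{d+d'}$. By descending induction on $i$, define $M_a(u')$, for $a\in I_i$, as the kernel of the natural map
$$M_a(u)\longrightarrow\Hom\bigl(\E_a,\ z_i\oplus u_{i+1}/u'_{i+1}\bigr),$$
where $u_{p+1}=0$. Then $u'$ is a subchain of $u$, and $|u|-|u'|\le c'|z|$ with $c'$ depending only on the sheaves. Each $u'_i$ maps into $y_i$, so $u'$ is a subchain of $\pi(w)$.

Thus $\pi(\Sigma_{d+d'}(e))$ lies in the finite union of the $\Sigma_d(e')$ with $\sum|e_a-e'_a|\le c'|z|$. The same holds for the closures, and $\pi(y\oplus z)=y$.
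\end{proof}

\begin{proposition}\label{three}
Conditions (i), (ii) and (iii) of Theorem \ref{main} are equivalent.
\end{proposition}

\begin{proof}
(iii) $\Rightarrow$ (i). Taking $y''=0$ in \eqref{defect} gives $\theta\le\delta$. If $y'$ is a subchain of a self-extension $y$ of $x$, then $\theta(y')\le\delta(y')\le\delta(y)=0$.

(i) $\Rightarrow$ (ii). Suppose that $x^m\in\overline{\Sigma_{md}(e)}$ with $\theta(e)>0$. There are then a smooth affine curve $T$, a point $t\in T$, and a family $\F$ over $T$ with $\F_t=x^m$, whose restriction to $T^0=T\setminus\{t\}$ has a subfamily $\mathcal U$ of type $e$. We may take both principal bundles trivial.

Let $D\neq0$ be an effective divisor on the smooth completion $\overline T$, disjoint from $T^0$, which bounds the poles of the coefficients of $\mathcal U$. In degree $i$, keep only those sections of $\mathcal U$ whose coordinates lie in $H^0(\overline T,(k+i)D)$. This defines a chain $u_k$ of type $k\deg(D)\,e+O(1)$. Fix $k$ with $\theta(u_k)>0$.

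Multiply the morphism $u_k\to H^0(T^0,\F)$ by a power of a local parameter, so that it becomes regular at $t$. For $r\gg0$ the induced morphism $u_k\to\F_{rt}$ has injective diagonal part. So the self-extension $\F_{rt}$ of $x$ is not semistable.

(ii) $\Rightarrow$ (iii). Every commutative monoid has an invariant mean, that is, a positive normalized translation-invariant linear form on its bounded functions. Let $\mathbf M_m$ be such a mean on $\mathbb N$, and $\mathbf M_z$ one on the monoid of isomorphism classes of chains under $\oplus$. Put
$$\delta(y)=\mathbf M_z\mathbf M_m\bigl[\mu(y\oplus z\oplus x^m)-\mu(z\oplus x^m)\bigr].$$
By Lemma \ref{mu} the bracket lies between $0$ and $c|y|$. Invariance in $z$ shows that $\delta$ is additive. The inequalities \eqref{defect} then follow from the first part of Lemma \ref{mu}, applied after adding $z\oplus x^m$ to $y$ and to one of $y'$, $y''$. Finally $\mu(z\oplus x^m)\le c|z|$ is bounded in $m$, so invariance in $m$ gives $\delta(x)=0$.
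\end{proof}

\subsection{Variation in a family}

Let $\delta$ be a defect function. Every chain is an iterated extension of chains consisting of a single $\E_a$, so $\delta(y)=O(|y|)$. Hence in \eqref{defect} we have
\begin{equation}\label{lip}
\delta(y)-\delta(y'')=O(|y'|).
\end{equation}
``Very general'' means outside a countable union of proper closed subsets.

\begin{lemma}\label{generic}
Let $\F$ be a family over an irreducible variety $T$.

1 - The function $t\mapsto\delta(\F_t)$ has a minimum $\gamma$, which it takes at very general points.

2 - If $T$ is a smooth curve, then $\delta(\F_{rt})\ge r\gamma$ for all $t\in T$ and $r\ge1$.
\end{lemma}

\begin{proof}
We first show that the function is constant at very general points. We may assume $T$ affine and $\F$ given by a morphism $T\to W_d$. Choose an increasing sequence of nonzero subspaces $B_k\subset\OO(T)$, of finite dimensions $b_k$, such that $b_{k+1}/b_k\to1$ and the coefficients of $\F$ multiply $B_k$ into $B_{k+1}$. For instance, take the polynomials of degree at most $k$ in these coefficients. Let $y_k$ be the chain formed, in degree $i$, by the sections of $\F$ with coordinates in $B_{k+i}$.

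Any dense subset of $T$ contains a set $\xi$ of $b_k$ points such that $B_k\to\OO(\xi)$ is bijective. Then $\F_\xi$ is the quotient of $y_k$ by a subchain of size $o(b_k)$. By \eqref{lip},
\begin{equation}\label{average}
\sum_{t\in\xi}\delta(\F_t)=\delta(y_k)+o(b_k).
\end{equation}
So for $\alpha<\beta$, the sets $\{\delta(\F_t)\le\alpha\}$ and $\{\delta(\F_t)\ge\beta\}$ are not both dense. Let $\gamma$ be the infimum of the $\alpha$ for which the first set is dense. Then no set $\{|\delta(\F_t)-\gamma|\ge1/l\}$ is dense, so $\delta(\F_t)=\gamma$ at very general points. By \eqref{average}, $\delta(y_k)/b_k\to\gamma$.

Now let $T$ be a smooth curve, shrunk around $t$. We may take $B_k=H^0(\overline T,kD)$, with $D$ a large divisor at infinity. Let $l$ be the least integer with $lr>(k+p)\deg D$. Then $y_k$ is a subchain of $\F_{lrt}$, so $\delta(y_k)\le l\,\delta(\F_{rt})$ by \eqref{jets}. Since $b_k/l\to r$, we get $\delta(\F_{rt})\ge r\gamma$.

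For arbitrary $T$, join a given point to a very general one by an irreducible curve, and apply this with $r=1$ to the normalization. It shows that $\gamma$ is the minimum.
\end{proof}

\section{Positivity of the determinant bundle}

In this section $\F$ is a family of type $d$ over a smooth irreducible projective variety $Y$ of dimension $n\ge2$. We fix an integral polarization $\theta$, put $L=L_\theta$, and write line bundles additively.

\subsection{Orders of vanishing}

Let $\delta$ be a defect function for $\theta$, and $\Gamma\subset Y$ a prime divisor. The jets $\xi:\Spec\C[\tau]/\tau^r\to Y$ centred on $\Gamma$ form an irreducible variety, over which the $\F_\xi$ form a family. Put
$$N_\Gamma(r)=\min_\xi\delta(\F_\xi),\qquad N_\Gamma=\sup_rN_\Gamma(r)\in[0,\infty].$$
The sequence $N_\Gamma(r)$ is nondecreasing by \eqref{jets}. If $\delta$ were the corank of a square matrix, $N_\Gamma$ would be the order of its determinant along $\Gamma$.

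\begin{proposition}\label{key}
Let $\Gamma,\Gamma_1,\dots,\Gamma_l$ be the components of a simple normal crossing divisor. Let $B_1,\dots,B_{n-2}$ be nef $\Q$-divisors, and $\gamma=\Gamma\cdot B_1\cdots B_{n-2}$. Suppose that $N_\Gamma<\infty$ and $\Gamma\cdot\gamma<0$. Then, for all real numbers $\nu_i\le N_{\Gamma_i}$,
$$\Bigl(L-N_\Gamma\Gamma-\sum_i\nu_i\Gamma_i\Bigr)\cdot\gamma\ \ge\ 0.$$
\end{proposition}

\begin{proof}
By continuity and homogeneity we may assume the $B_j$ very ample. Fix an ample divisor $A$ such that all $\M_a(A)$ and $\M_a^*(A)$ are globally generated. Let $r,r'\ge2$.

\emph{Choice of a surface.} Take a jet $\xi$ of length $r$ centred on $\Gamma$ with $\delta(\F_\xi)=N_\Gamma(r)$. By Lemma \ref{generic} it can be chosen transverse to $\Gamma$ and disjoint from the $\Gamma_i$. For $b\gg0$, let $S$ be the intersection of general members of the systems $|bB_j|$ containing $\xi$ (so $S=Y$ if $n=2$). By Bertini's theorem $S$ is smooth, $C=S\cap\Gamma$ is a smooth connected curve, and the $C_i=S\cap\Gamma_i$ are smooth and transverse to $C$. The class of $C$ is $b^{n-2}\gamma$. Let $g$ be its genus, and put
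$$\kappa=-\Gamma\cdot C>0,\qquad h=A\cdot C,\qquad q=r'\sum_i\Gamma_i\cdot C.$$
Let $T$ be the curve $rC\subset S$. The sheaf $\OO_T$ is filtered by the line bundles $\OO_C(-jC)$, $0\le j<r$, of degrees $j\kappa$.

\emph{Two divisors on $T$.} The jets of length $r$ in $S$ centred on $C$ form an irreducible variety containing $\xi$. So the very general ones have defect $N_\Gamma(r)$. Let $\Xi$ be the union of $2h+q+r\kappa$ of them, transverse to $C$ and with distinct centres. It is a Cartier divisor on $T$, and
\begin{equation}\label{upper}
\delta(\F_\Xi)\le(2h+q+r\kappa)N_\Gamma.
\end{equation}
Let $Q$ be the divisor cut on $T$ by $r'\sum C_i$. It has degree $q$ on $C$. We claim that
\begin{equation}\label{lower}
\delta(\F_Q)\ge r\sum_iN_{\Gamma_i}(r')\,\Gamma_i\cdot C.
\end{equation}
Let $o\in C\cap C_i$, and let $\tau,\sigma$ be local equations of $C$ and $C_i$. They are \'etale coordinates on $S$. So near $o$ the curve $r'C_i$ is isomorphic to $C_i\times\Spec\C[\sigma]/\sigma^{r'}$, compatibly with $\tau$. The direct image of $\F$ on this open part of $C_i$ is a family $\mathcal G$ whose fibres have defect at least $N_{\Gamma_i}(r')$. The summand of $\F_Q$ at $o$ is $\mathcal G_{ro}$. Hence \eqref{lower} follows from the second part of Lemma \ref{generic}.

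\emph{Comparison.} Every line bundle on $C$ extends to $T$. Choose $D$ on $T$ whose restriction to $C$ is general of degree $g-1+h$. A general line bundle of degree at least $g-1$ has no $H^1$, and one of degree at most $g-1$ has no $H^0$. Therefore, for $0\le j<r$,
$$H^1(C,D-A-jC)=0,\qquad H^0(C,D+Q+A-\Xi-jC)=0.$$
Each $\M_a$ is a quotient of a sum of copies of $\OO(-A)$, and a subbundle of a sum of copies of $\OO(A)$. It follows that
$$H^1(T,\M_a(D))=0,\qquad H^0(T,\M_a(D+Q-\Xi))=0.$$
By Lemma \ref{sections}, the first vanishing gives an exact sequence of chains
$$0\longrightarrow y'=H^0(T,\F(D))\longrightarrow y=H^0(T,\F(D+Q))\longrightarrow\F_Q\longrightarrow0.$$
The second shows that $y$ is a subchain of $\F_\Xi$. Since $\theta(d)=0$, Riemann--Roch gives $\theta(y')=-rL\cdot C$. By \eqref{defect},
$$-rL\cdot C+\delta(\F_Q)\le\delta(y)\le\delta(\F_\Xi).$$
Insert \eqref{upper} and \eqref{lower}, and divide by $rb^{n-2}$:
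$$\Bigl(L-N_\Gamma\Gamma-\sum_iN_{\Gamma_i}(r')\Gamma_i\Bigr)\cdot\gamma\ \ge\ -\frac{N_\Gamma}{r}\Bigl(2A+r'\sum_i\Gamma_i\Bigr)\cdot\gamma.$$
This no longer involves $S$. Let $r\to\infty$, then $r'\to\infty$, and use $\Gamma_i\cdot\gamma\ge0$.
\end{proof}

\subsection{Existence of sections}

We use three known results on a smooth complex projective variety $Y$ of dimension $n$. Pull-backs of divisors are denoted by the same letters.

(a) A divisor is pseudo-effective if it has nonnegative degree on every irreducible curve which moves in a covering family \cite[Theorem 0.2]{BDPP}.

(b) Let $D$ be big. There is a sequence of birational models on which $D\equiv P+F$, with $P$ an ample and $F$ an effective $\Q$-divisor, such that $P^n\to\vol(D)>0$ (Fujita, see \cite[\S11.4]{La}). For such a sequence, $P^{n-1}\cdot F\to0$ \cite[Theorem 4.1]{BDPP}. Passing to log resolutions, we may assume instead that the models are smooth, that $P$ is semiample, and that $F$ has simple normal crossing support.

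(c) Let $A$ be very ample, $\Delta$ an effective $\Q$-divisor, and $L'$ a divisor with $L'-\Delta$ ample. Then $\OO(K_Y+L'+nA)\otimes\mathcal J(\Delta)$ is globally generated. The multiplier ideal $\mathcal J(\Delta)$ is trivial at the points where $\Delta$ has multiplicity less than $1$ \cite[\S\S9.4, 9.5]{La}.

\begin{theorem}\label{family}
Let $A$ be very ample on $Y$, and let $y\in Y$ be a point such that $\F_y$ is strongly semistable. Then $K_Y+(n+2)A+L_\theta$ has a section which does not vanish at $y$.
\end{theorem}

\begin{proof}
By Proposition \ref{three} there is a defect function with $\delta(\F_y)=0$.

\emph{Step 1: $L$ is pseudo-effective.} By Lemma \ref{generic}, very general fibres have defect $0$. Let $C\to Y$ be a smooth complete curve with a point $t$ such that $\delta(\F_t)=0$. For $D$ of large degree and $r\gg0$, the chain $u=H^0(C,\F(D))$ is a subchain of $\F_{rt}$. So
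$$-L\cdot C=\theta(u)\le\delta(u)\le\delta(\F_{rt})=0,$$
and (a) applies. In particular $L+A$ is big.

\emph{Step 2: an inequality on Fujita approximations.} Let $Y_1$ be the blow-up of $Y$ at $y$, with exceptional divisor $E$. Fix an ample $B$ on $Y_1$ such that $B-L-A$ is ample. By (b), take a sequence of smooth models $Y'\to Y_1$ with $L+A\equiv P+F$. As $B-P$ is pseudo-effective,
\begin{equation}\label{bounds}
P^n\le P^jB^{n-j}\le B^n\qquad(0\le j\le n).
\end{equation}
Pull $\F$ back to $Y'$. Write $F=\sum F_\Gamma\Gamma$, and put
$$\nu_\Gamma=\min(N_\Gamma,F_\Gamma),\qquad Z=\sum_\Gamma(F_\Gamma-\nu_\Gamma)\Gamma.$$
Then $0\le Z\le F$ and $P+Z\equiv L+A-\sum\nu_\Gamma\Gamma$. A jet centred on the strict transform of $E$ gives a self-extension of $\F_y$. So $N_E=0$, and $Z$ has coefficient $F_E$ along $E$.

Fix $j$ with $1\le j\le n-1$, and consider the bilinear form
$$(\alpha,\beta)=\alpha\cdot\beta\cdot P^{j-1}B^{n-1-j}.$$
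Every component $\Gamma$ of $Z$ satisfies $(P+Z,\Gamma)\ge0$. This is clear if $(\Gamma,\Gamma)\ge0$. Otherwise it follows from Proposition \ref{key}, because $\nu_\Gamma=N_\Gamma$ and $A$ is nef. Summing over $\Gamma$ gives
\begin{equation}\label{square}
(Z,Z)\ge-(Z,P).
\end{equation}

\emph{Step 3: $F_E$ tends to $0$.} Put $z_j=Z\cdot P^jB^{n-1-j}\ge0$. By (b), $z_{n-1}\to0$ along the sequence. Suppose that $z_j\to0$, with $j\ge1$. For the form above, $z_j=(Z,P)$ and $z_{j-1}=(Z,B)$.

Write $Z\equiv\lambda P+Z'$ and $B\equiv\lambda'P+B'$, with $Z'$ and $B'$ orthogonal to $P$. By the Hodge index theorem the form is negative semidefinite on $P^\perp$. By \eqref{bounds}, $\lambda\to0$ and $(B',B')$ stays bounded. By \eqref{square},
$$0\le-(Z',Z')=\lambda z_j-(Z,Z)\le(\lambda+1)z_j\longrightarrow0.$$
The Cauchy--Schwarz inequality now gives $z_{j-1}=\lambda(P,B)+(Z',B')\to0$. By descending induction, $z_0\to0$. Since $z_0\ge F_E\,(E\cdot B^{n-1})$, we get $F_E\to0$.

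\emph{Step 4.} Choose a model with $F_E<1$, and an effective $P'\sim_\Q P$ not containing $E$. The image $\Delta$ of $P'+F$ in $Y$ satisfies $\Delta\equiv L+A$. Its pull-back is $P'+F$, since the difference is exceptional and numerically trivial. So $\mult_y\Delta=F_E<1$. Apply (c) with $L'=L+2A$.
\end{proof}

\section{Semi-invariants and moduli varieties}

In this section $d\neq0$ is fixed, $W=W_d$ and $G=G_d$.

\subsection{Construction of covariants and semi-invariants}

\begin{proposition}\label{cov}
There is a finite-dimensional $G/\C^*$-module $V$ with the following property. For every $x\in W$ and every integral $\theta\in K(x)$, some covariant $W\to V$ of weight $\theta$ does not vanish at $x$.
\end{proposition}

\begin{proof}
The space $V_0=\bigoplus_i\bigoplus_{a\in I_i}\Hom(\E_a,x_i)$ depends only on $d$. It is a faithful $G$-module, on which the homotheties act by scalars. Let $r$ be its dimension, $U=\Hom(\C^{r+2},V_0)$, and $U^0\subset U$ the set of surjections. The complement of $U^0$ has codimension $3$. The quotient $U^0/G$ is a homogeneous space under $GL_{r+2}$, hence smooth and quasi-projective. So is the vector bundle $Y^0=(W\times U^0)/G$ over it, and $n=\dim Y^0\ge2$.

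Extend the tautological family on $Y^0$ to a compactification $Y$, by Lemma \ref{extend}, and choose a very ample $A$ on $Y$. The variety $W\times U^0$ has trivial Picard group and only constant units. So the restriction of $K_Y+(n+2)A$ to $Y^0$ is associated with a character $\chi_0$ of $G$. Let $\chi_0(t)=t^l$ on homotheties. None of these choices involves $x$ or $\theta$.

Choose $u_0\in U^0$, and apply Theorem \ref{family} at the class of $(x,u_0)$. We obtain a function $\sigma$ on $W\times U^0$, hence a polynomial on $W\times U$, such that
$$\sigma(x,u_0)\ne0,\qquad\sigma(gw,gu)=\chi_0(g)\chi_\theta(g)\,\sigma(w,u).$$
Taking for $g$ a homothety shows that $\sigma$ is homogeneous of degree $l$ in $u$. Then $w\mapsto\sigma(w,\cdot)$ is the required covariant, with $V=S^lU^*\otimes\chi_0$.
\end{proof}

\begin{proposition}\label{semi}
There are a nonzero semi-invariant $s_0$ and a finite set $\Lambda\subset\mathbb Z^I$ with the following property. For every $x\in W$ and every integral $\theta\in K(x)$, some semi-invariant $s$ with weight in $\theta+\Lambda$ satisfies $\mult_xs\le\mult_xs_0$.
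\end{proposition}

\begin{proof}
Choose a maximal set of covariants $e_1,\dots,e_r:W\to V$, of arbitrary weights $\beta_j$, which are linearly independent over $\C(W)$. Let $s_0$ be the greatest common divisor of the coordinates of $e=e_1\wedge\dots\wedge e_r$. Its divisor is invariant, so it is a semi-invariant, of some weight $\beta_0$.

Let $\phi$ be a covariant of weight $\theta$ with $\phi(x)\ne0$. Write $\phi=\sum f_je_j$ with $f_j\in\C(W)$. By uniqueness, $f_j$ has weight $\theta-\beta_j$. The vector $f_je$ is polynomial, being obtained from $e$ by replacing $e_j$ with $\phi$. Hence $s_j=s_0f_j$ is a polynomial, of weight $\theta+\beta_0-\beta_j$. The relation $s_0\phi=\sum s_je_j$ shows that $\mult_xs_j\le\mult_xs_0$ for some $j$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The first three conditions are equivalent by Proposition \ref{three}. Since $K(x)\subset K(x^m)$, Propositions \ref{cov} and \ref{semi} show that (i) implies (iv) and (v), with the stated uniformity.

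For the converse, choose decompositions $M_a=M'_a\oplus M''_a$ with $M'$ of type $e$. Let $\rho(t)\in G$ act by $t$ on $M'$ and trivially on $M''$. Then
\begin{equation}\label{rho}
\rho(t)\begin{pmatrix}w'&w^+\\ w^-&w''\end{pmatrix}=\begin{pmatrix}w'&tw^+\\ t^{-1}w^-&w''\end{pmatrix},\qquad\chi_\eta(\rho(t))=t^{-\eta(e)},
\end{equation}
and $\Sigma_d(e)=G\cdot\{w^-=0\}$.

Every monomial of a semi-invariant of weight $\eta$ has degree at least $\eta(e)$ in $w^-$. So the semi-invariant has multiplicity at least $\eta(e)$ at every point of $\overline{\Sigma_d(e)}$. In the same way, a covariant $W\to V$ of weight $\eta$ vanishes on $\overline{\Sigma_d(e)}$ as soon as $\eta(e)$ exceeds all the weights of $\rho$ on $V$. Apply this to the type $md$, and let $k\to\infty$. Each of (iv) and (v) excludes $x^m\in\overline{\Sigma_{md}(e)}$ when $\theta(e)>0$, and so implies (ii). \qed

\medskip\noindent\textbf{Remark.} For given $d$ and $\theta$, one multiple suffices in Proposition \ref{cov}. The common zero set of the covariants $W\to V$ of weight $\theta$ is covered by the increasing sequence of closed sets $\{x:\mu(x^m)>0\}$. As $\C$ is uncountable, it lies in one of them.

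\subsection{Proof of Theorem \ref{quot}}

1 - Let $\Omega\ni x$ be an invariant open set which is a principal bundle over an affine variety. Then $\Omega$ is affine. So $\Omega=\{s\ne0\}$ for a semi-invariant $s$, whose weight $\alpha$ satisfies $\alpha(d)=0$.

Let $V$ be as in Proposition \ref{cov}. The vector bundle on $\Omega/G$ associated with $V^*$ is globally generated. So there are finitely many equivariant maps $\psi_j:\Omega\to V^*$ whose values at $x$ span $V^*$. Choose $l$ such that all $s^l\psi_j$ are polynomial.

Since $\theta$ is interior, $k\theta-(l+1)\alpha$ belongs to $K(x)$ for $k\gg0$. Let $\phi:W\to V$ be a covariant of this weight with $\phi(x)\ne0$. For a suitable $j$,
$$s'=s^{l+1}\langle\psi_j,\phi\rangle$$
is a semi-invariant of weight $k\theta$, divisible by $s$, with $s'(x)\ne0$. The set $\{s'\ne0\}$ is the inverse image of an affine open subset of $\Omega/G$. So $x$ is Mumford-stable.

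2 - By \eqref{rho}, a semi-invariant on $\W$ of weight $k\theta$, $k\ge1$, vanishes outside $\W^{ss}$. Together with part 1, this shows that $\W^{ss}$ is the intersection of $\W$ with the Mumford-stable set. It is therefore open, and it is a principal bundle over a quasi-projective variety $N$.

We prove that $N$ is complete by Langton's method \cite{Ln}. After a finite extension, a $\C((t))$-point of $N$ lifts to a point $x(t)$ of $\W^{ss}$. Choose a semi-invariant $s$ of weight $k\theta$, $k\geq1$, with $s(x(t))\ne0$. The orbit of $x(t)$ under $G(\C((t)))$ contains points defined over $\C[[t]]$: multiply the term of degree $i$ by $t^{ir}$, $r\gg0$. Among these points choose one, still denoted $x(t)$, at which the valuation of $s$ is least.

Suppose that $x(0)$ has a subchain of type $e$ with $\theta(e)>0$. After acting by a constant element of $G$, the block $w^-$ of $x(t)$ is divisible by $t$. By \eqref{rho}, $\rho(t)x(t)$ is defined over $\C[[t]]$, and the valuation of $s$ drops by $k\theta(e)$. This is a contradiction. So $x(0)\in\W^{ss}$, and $N$ is projective.

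The character $\chi_\theta$ defines a line bundle $L$ on $N$. Finitely many semi-invariants $s_j$ define affine open sets covering $N$. So $L$ is ample, and its ring of sections is finite over $\C[s_j]$. The algebra of semi-invariants on $\W$ embeds in this ring. In positive degrees this follows from the vanishing outside $\W^{ss}$. In degree $0$ there are only constants, since $0$ lies in the closure of every orbit. The algebra is therefore finite over $\C[s_j]$. Its $\Proj$ is covered by the sets $\{s_j\neq0\}$, and equals $N$. \qed

\medskip\noindent\textbf{Remark.} Let $x$ be simple. Suppose that, for each $m$, the orbit of $x^m$ is closed in an invariant open set $\Omega$ whose quotient stack has an affine good moduli space \cite{Al}. Then $\Omega$ is affine, and every vector of $V^*$ fixed by the stabilizer $GL_m$ extends to an equivariant map on $\Omega$. The vector $\phi(x^m)$ is fixed by $GL_m$, so the construction of $s'$ still works. For such $x$, the polarizations for which all the $x^m$ are semistable in Mumford's sense are exactly the integral points of $K(x)$, except possibly on its boundary.

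\section{Examples}

Here $p=1$, so chains are morphisms. Let $\mathbb D$ be a division algebra over $\C$, of any dimension. Let $\Phi$ be a $\C$-linear functor from direct sums of the $\E_a$ to finite-dimensional right $\mathbb D$-vector spaces. By the snake lemma,
$$\delta(x)=\dim_{\mathbb D}\ker(\Phi x_0\to\Phi x_1)$$
is a defect function for $\theta(x)=\dim\Phi x_0-\dim\Phi x_1$. So Theorem \ref{main} applies to every morphism which becomes invertible over $\mathbb D$, although no polynomial determinant is available there.

\subsection{The cone of a morphism on $\mathbb P_1$}

On $\mathbb P_1$, with coordinates $u,v$, consider
$$x=(v^2,u):\OO(-2)\oplus\OO(-1)\longrightarrow\OO,\qquad\theta=(\lambda_1,\lambda_2,-\lambda_1-\lambda_2).$$
The subchains of types $(0,1,1)$ and $(1,0,1)$ force $\lambda_1,\lambda_2\ge0$. Let $(e_1,e_2,e_3)$ be the type of a subchain of $x^m$. Evaluation at the point $u=0$ gives $e_1\le e_3$, and evaluation at another point gives $e_2\le e_3$. So all the $x^m$ are semistable as soon as $\lambda_1,\lambda_2\ge0$.

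Now take the family $x_t=(v^2,u-tv)$, and the evaluation morphism
$$y:\OO(-2)\otimes H^0(\OO(2))\longrightarrow\OO.$$
Every quadratic form can be written $f=f(t,1)v^2+(u-tv)f_t$ with $f_t$ linear. This defines a morphism $y\to x_t$, polynomial in $t$. Modulo $t^3$ it makes $y$ a subchain of a self-extension of $x$ of length $3$, and $\theta(y)=2\lambda_1-\lambda_2$.

Conversely, the functor $\Phi=H^0(\,\cdot\,(2))$ shows that $(1,2,-3)\in K(x)$. The inequality $e_2\le e_3$ persists for self-extensions, so $(0,1,-1)\in K(x)$. Hence
$$K(x)=\{\lambda_2\ge2\lambda_1\ge0\}.$$
The two edges are spanned by the weight of the resultant and by the weight of the coefficients of the linear form. For $0<\lambda_2<2\lambda_1$, the morphism $x^3$ is semistable and is a limit of morphisms which are not. So the semistable set in $W_{(3,3,3)}$ is not open.

\subsection{A pathological polarization}

Let $q\in\C^*$. Let $\mathbb D$ be the division ring of fractions of the algebra generated by $u^{\pm1},v^{\pm1}$ with $uv=qvu$. Let $S_r$ be the span of the $u^iv^j$ with $|i|,|j|\le r$. By Orlov's theorem \cite{Or}, every quiver algebra with relations on ordered vertices is the endomorphism algebra of an exceptional collection of vector bundles on a smooth projective variety. So there are simple bundles $\E_1,\dots,\E_4$ with $\Hom(\E_i,\E_j)=S_{j-i}$ for $i\le j$ and no other morphisms, composition being multiplication.

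Consider the morphisms $\E_1\oplus\E_2\to\E_3\oplus\E_4$. Let $\theta=(1,1,-1,-1)$, and let $x$ be the diagonal matrix with entries $1\in S_2$. It is invertible over $\mathbb D$, hence strongly semistable for every $q$.

\begin{proposition}
Some semi-invariant of weight $k\theta$, $k\ge1$, is nonzero at $x$ if and only if $q$ is a root of unity.
\end{proposition}

\begin{proof}
If $q$ has order $k$, there are invertible $k\times k$ matrices with $uv=qvu$. Substituting them and taking the determinant gives the semi-invariant.

Conversely, let $s$ have weight $k\theta$, and put
$$\varphi(f,g)=s\begin{pmatrix}f&0\\0&g\end{pmatrix},\qquad\psi(f,g)=s\begin{pmatrix}0&f\\-g&0\end{pmatrix}.$$
Both are homogeneous of degree $k$ in each variable. For $\alpha,\beta,\gamma\in S_1$, the matrices
$$\begin{pmatrix}\beta\gamma&\beta\\0&\alpha\beta\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&\beta\\-\alpha\beta\gamma&0\end{pmatrix}$$
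lie in one orbit of the unipotent radical. The first degenerates to its diagonal under a one-parameter subgroup of $\ker\chi_\theta$. Hence
$$\varphi(\beta\gamma,\alpha\beta)=\psi(\beta,\alpha\beta\gamma).$$
Apply this successively to the triples $(1,1,1)$, $(u,1,u^{-1})$, $(uv^{-1},v,v^{-1}u^{-1})$ and $(v^{-1},v,v^{-1})$. Since $uv^{-1}u^{-1}=q^{-1}v^{-1}$, we get
$$s(x)=\psi(1,1)=\varphi(u^{-1},u)=q^{-k}\psi(v,v^{-1})=q^{-k}s(x).$$
So $s(x)\neq0$ forces $q^k=1$.
\end{proof}

The module $V$ and the constant $c$ therefore cannot be removed from Theorem \ref{main}.

\end{document}
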